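\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ep}{\epsilon}
\newcommand{\area}{\operatorname{area}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\title[Winding plateaus of nonintersecting bridges]{Winding plateaus of nonintersecting Brownian bridges \\ on the circle with arbitrary endpoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $n$ nonintersecting Brownian bridges on the unit circle with drift, allowing the starting and ending points to have arbitrary limiting distributions. For every return time, the total winding number divided by $n$ converges to a continuous nondecreasing function of the drift. Our main result is a geometric formula for the plateaus of this function. The length of a plateau is $1/(2\pi)$ times the phase-space area of the set of straight lines that cross the space-time cylinder without meeting the limit shape. It follows that the heights of the plateaus are differences of gap labels of the two endpoint distributions. When all paths start at one point the formula is explicit, and the heights can be dense in a Cantor set. When they also end there we obtain the phase diagram conjectured by Buckingham and Liechty, and we show that no other choice of endpoints gives a longer plateau. The proofs use monotonicity and convexity in place of Riemann--Hilbert analysis.
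\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The eigenvalues of Brownian motion on the unitary group move like Brownian particles on a circle conditioned never to meet \cite{Dyson}. Fixing their positions at two times gives nonintersecting bridges, whose partition function is essentially that of $U(n)$ Yang--Mills theory on a cylinder \cite{GM,FMS}. On the circle such bridges have an integer degree of freedom, the total winding number. A drift acts as a chemical potential for this integer, and the basic question is when the paths respond to it and when they stay locked.

Rigorous answers have concerned paths that all start and end at the same point. Without drift, Liechty and Wang \cite{LW} showed that the winding number vanishes with high probability for return times $T<\pi^2$ and fluctuates for $T>\pi^2$. This is the Douglas--Kazakov transition \cite{DK,LM}. Buckingham and Liechty \cite{BL} proved that for $T<\pi^2$ the winding number remains zero as long as the absolute value of the drift is less than
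\begin{equation}\label{muc}
\mu_c(T):=\frac{\sqrt{\pi^2-T}}{T}-\frac{1}{2\pi}\log\frac{\pi+\sqrt{\pi^2-T}}{\pi-\sqrt{\pi^2-T}}.
\end{equation}
They also described the first few windings past $\mu_c$, and conjectured a periodic pattern of plateaus and transition regions for all drifts. The regime $T\approx\pi^2$ is treated in \cite{BL2}. These works rest on discrete Gaussian orthogonal polynomials, which are tied to the common endpoint. For general endpoints and no drift, physicists associated the transition with the closing of a gap in the eigenvalue density \cite{CDMP,GM}, and Gross and Matytsin \cite{GM} predicted the critical time when one boundary is a single point.

Here we treat all endpoint distributions, all return times and all drifts. The locking phenomenon turns out to be governed by one formula from integral geometry, of which \eqref{muc} is the simplest instance. We first define the model and then state the results.

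\subsection{Definition of the model}
Let $\cA_n:=\{x\in\R^n: x_1<\dots<x_n<x_1+2\pi\}$. We extend each $x\in\cA_n$ to a sequence indexed by $\Z$ by setting $x_{i+n}=x_i+2\pi$, and we define the shift $(\sigma x)_i:=x_{i+1}$. Let $k_t(a,b)$ be the transition density of $n$ independent driftless Brownian motions with diffusion parameter $n^{-1/2}$, killed on leaving $\cA_n$. The \emph{bridge from $a$ to $b$} is the corresponding process $x(t)$, $0\le t\le T$, pinned at $x(0)=a$ and $x(T)=b$.

Now start $n$ Brownian particles with drift $\mu$ at the points $e^{ia_j}$. Condition them not to meet and to occupy the set $\{e^{ib_j}\}$ at time $T$. The lifted paths end at $\sigma^\omega b$ for a unique integer $\omega$, which we call the \emph{total winding number} $\cW_n$. If $a_j,b_j\in[-\pi,\pi)$ for $1\le j\le n$, it is the net number of passages through the point $-1$. By Girsanov's formula,
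\begin{equation}\label{law}
\frac{\Prob(\cW_n=\omega+1)}{\Prob(\cW_n=\omega)}=e^{2\pi n(\mu-\mu_n(\omega))},\qquad
\mu_n(\omega):=\frac1{2\pi n}\log\frac{k_T(a,\sigma^\omega b)}{k_T(a,\sigma^{\omega+1}b)}.
\end{equation}
Given $\cW_n=\omega$, the lifted paths form the bridge from $a$ to $\sigma^\omega b$, whatever the drift. Lemma \ref{lem-basic}(a) and Proposition \ref{prop-circ} show that this bridge and $\mu_n(\omega)$ are Lipschitz in the endpoints. They therefore extend to coinciding endpoints, and so do all our results. The model of \cite{BL} is the case $a_j=b_j=0$, $1\le j\le n$.

A \emph{profile} is a nondecreasing function $A:\R\to\R$ with $A(s+1)=A(s)+2\pi$. It is the quantile function of a probability measure on the circle. The jumps of $A$ correspond to the gaps in the support of this measure, and the location of a jump, which is the value of the distribution function on the gap, is called its \emph{label}. Throughout, $T>0$ is fixed and our only standing assumption is that there are profiles $A,B$ with
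\begin{equation}\label{assume}
a_{\lfloor ns\rfloor}\to A(s),\qquad b_{\lfloor ns\rfloor}\to B(s)\qquad\text{at points of continuity, as }n\to\infty.
\end{equation}

\subsection{Distribution of winding numbers}
The first two theorems provide the objects in terms of which the main result is stated.

\begin{theo}[Limit shape]\label{thm-shape}
For each $\alpha\in\R$ there is a family of profiles $X^\alpha(t,\cdot)$, $0\le t\le T$, depending only on $A,B,T,\alpha$ and going from $A$ to $B(\cdot+\alpha)$, with the following properties. The one-sided limits $X^\alpha(t,s\pm)$ are continuous in $t$. If $\omega_n/n\to\alpha$, $i_n/n\to s$ and $\ep>0$, then with probability tending to one given $\cW_n=\omega_n$,
\[
X^\alpha(t,s-)-\ep\le x_{i_n}(t)\le X^\alpha(t,s+)+\ep\qquad\text{for all }t\in[0,T].
\]
\end{theo}

\begin{theo}[Winding per particle]\label{thm-lln}
There is a continuous nondecreasing function $w:\R\to\R$, depending only on $A,B,T$ and satisfying $w(\mu+2\pi/T)=w(\mu)+1$, such that for every $\mu\in\R$ and $\ep>0$,
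\[
\Prob\big(|\cW_n/n-w(\mu)|>\ep\big)=\mathcal O(e^{-cn^2})\qquad\text{for some }c>0.
\]
Moreover, the measures $\operatorname{Var}(\cW_n)\,d\mu$ converge vaguely to $dw/(2\pi)$.
\end{theo}

These theorems are proved in \S\ref{sec-shape} and \S\ref{sec-lln}. We write
\[
I(\alpha):=\{\mu: w(\mu)=\alpha\}=[\mu^-(\alpha),\mu^+(\alpha)],
\]
and call $I(\alpha)$ a \emph{plateau} if it has positive length. For fixed $\alpha$, call $s$ a \emph{channel} if $X^\alpha(t,s-)<X^\alpha(t,s+)$ for all $t\in[0,T]$. Thus a channel is a gap in the limit shape that stays open from time $0$ to time $T$. Set
\[
\Lambda_s:=\{(x,v)\in\R^2: X^\alpha(t,s-)<x+vt<X^\alpha(t,s+)\text{ for all }t\in[0,T]\}.
\]
A line that avoids the support of the limit shape at all times cannot pass from one gap to another, by continuity in $t$. Hence $\Lambda(\alpha):=\bigcup_{0\le s<1}\Lambda_s$ parametrizes all straight lines that cross the cylinder without meeting the limit shape.

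\begin{theo}[Length of a plateau]\label{thm-main}
For all $A,B,T$ and $\alpha$,
\begin{equation}\label{main}
\mu^+(\alpha)-\mu^-(\alpha)=\frac1{2\pi}\area\Lambda(\alpha).
\end{equation}
Every channel $s$ has $\area\Lambda_s>0$, so $I(\alpha)$ is a plateau if and only if $X^\alpha$ has a channel.
\end{theo}

A channel must begin at a jump of $A$ and end at a jump of $B$. This gives the following.

\begin{cor}[Gap labelling]\label{cor-labels}
If $I(\alpha)$ is a plateau, then $\alpha$ is a gap label of $B$ minus a gap label of $A$. If either endpoint distribution has full support, then $w$ is strictly increasing.
\end{cor}

Under a mild extra hypothesis we can follow the winding number one unit at a time. Say that there are \emph{no outliers} if the largest distance from a point $a_i$ to the set $\{A(s\pm):s\in\R\}$ tends to zero, and likewise for $b$ and $B$. For a jump $s$ of $A$, let $i_n^A(s)$ be the largest index $i$ such that $a_i$ is below the midpoint of $[A(s-),A(s+)]$. Define $i_n^B$ in the same way, and for a channel $s$ put $\kappa_n(s):=i_n^B(s+\alpha)-i_n^A(s)$.

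\begin{theo}[Exact locking]\label{thm-lock}
Suppose there are no outliers. If $\omega_n/n\to\alpha$, then
\begin{equation}\label{lock}
\mu_n(\omega_n)=\mu^-(\alpha)+\frac1{2\pi}\sum_{s:\ \kappa_n(s)\le\omega_n}\area\Lambda_s+o(1),
\end{equation}
where $s$ runs over the channels in $[0,1)$. In particular, if there is exactly one such channel $s$ and $\mu^-(\alpha)<\mu<\mu^+(\alpha)$, then $\Prob(\cW_n=\kappa_n(s))=1-\mathcal O(e^{-cn})$ for some $c>0$.
\end{theo}

Theorems \ref{thm-main} and \ref{thm-lock} are proved in \S\ref{sec-plateau}.

\subsection{Explicit plateaus}
When all paths start at one point, the area in \eqref{main} can be computed. Let $\nu$ be the probability measure with profile $B$. For $y$ outside its support put
\[
U(y):=\int\frac{d\nu(x)}{d(x,y)\,(2\pi-d(x,y))},
\]
where $d(x,y)$ is the distance on the circle.

\begin{theo}[A common starting point]\label{thm-disc}
Let $A(s)=2\pi\lfloor s\rfloor$. Then for every $\alpha$,
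\begin{equation}\label{disc}
\mu^+(\alpha)-\mu^-(\alpha)=\int_{B(\alpha-)}^{B(\alpha+)}\Big(\frac1T-U(y)\Big)_+\,dy .
\end{equation}
\end{theo}

If $\nu$ is symmetric about $0$ and has a gap around $\pi$, then $U$ is convex on this gap and smallest at $\pi$. The corresponding plateau therefore exists exactly when $T<\pi\big(\int d\nu(\theta)/(\pi-\theta)\big)^{-1}$. This is the critical time predicted in \cite{GM}.

For $\nu=\delta_0$ and $T<\pi^2$, the integrand $1/T-1/(y(2\pi-y))$ is positive between the points $\pi\pm\sqrt{\pi^2-T}$, and its integral there is $2\mu_c(T)$. Reflection symmetry gives $I(0)=[-\mu_c,\mu_c]$. Consequently $w=j$ exactly on $[2\pi j/T-\mu_c,\,2\pi j/T+\mu_c]$ for each $j\in\Z$, and $w$ is continuous and strictly increasing in between. This is the picture conjectured in \cite{BL}, and Theorem \ref{thm-lock} contains \cite[Theorem 1.1]{BL}. The next theorem says that this example is extremal.

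\begin{theo}[The longest plateau]\label{thm-extremal}
Let $A$ and $B$ be arbitrary. If $T<\pi^2$, every plateau has length at most $2\mu_c(T)$. If $T\ge\pi^2$, there are no plateaus.
\end{theo}

Theorems \ref{thm-disc} and \ref{thm-extremal} are proved in \S\ref{sec-explicit}.

\begin{rmk}
The phase diagram can be fractal. Let $\mathcal C\subset[0,1]$ be the middle-thirds set, and let $\nu$ put mass proportional to $9^{-k}$ at the midpoint of each interval removed at stage $k$. Both halves of every removed interval are gaps of $\nu$. At their centers $U\le C\sum_k2^k9^{-k}3^k<\infty$. By \eqref{disc}, for small $T$ all of these gaps produce plateaus at once. The distribution function of $\nu$ is continuous and injective on $\mathcal C$, so the heights of these plateaus are dense in a Cantor set.
\end{rmk}

\begin{rmk}
Away from the plateaus we do not prove a local limit law for $\cW_n$. Nor do we resolve the window of width $\log n/n$ at the edge of a plateau, which is done in \cite{BL} for a common endpoint.
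\end{rmk}

\begin{rmk}
Several ideas below are borrowed. On the line, limit shapes for general endpoints come from the large deviation theory of \cite{GZ,Gu,BGH}. The elliptic equation \eqref{pde} and the use of monotone couplings with watermelons are central in the work of Aggarwal and Huang \cite{AH1,AH2}. The same equation, and the convexity of its free boundary, are studied for mean field games in \cite{CMP}. Our convergence proof follows the scheme of Barles and Souganidis \cite{BS}, and Proposition \ref{prop-strict} uses the identity of Lasry and Lions \cite{LL}. That corners of a minimal action correspond to gaps between minimizers is a principle of Aubry--Mather theory \cite{Mather,Senn}. The straight paths of isolated particles in \S\ref{sec-plateau} are those of the tangent method \cite{CS}. To our knowledge the formulas \eqref{main}, \eqref{lock} and \eqref{disc} are new.
\end{rmk}

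\subsection{Outline and notation}
In \S\ref{sec-integral} we write $\mu_n(\omega)$ as an integral of terminal momenta of the paths, each weighted by the adjacent spacing of the endpoints. In \S\ref{sec-shape} we construct the limit shape, and in \S\ref{sec-lln} we find the limit of $\mu_n$. In \S\ref{sec-plateau} we show that only macroscopic spacings contribute to a jump of this limit. A particle that ends inside such a spacing follows a taut string, and comparing two strings gives \eqref{main}. In \S\ref{sec-explicit} we relate channels to bridges on the line.

\smallskip\noindent
{\it Notation}. Inequalities between vectors are coordinatewise, $\|\cdot\|$ is the maximum norm, and $\bar x:=\frac1n\sum_{i=1}^nx_i$. Constants $C,c$ do not depend on $n$. The mean curves of a bridge are $m_i(t):=\E x_i(t)$. A \emph{watermelon} is a family of nonintersecting bridges on the line, with diffusion parameter $n^{-1/2}$, that all start at one point and all end at one point.

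\section{Integral representation for $\mu_n(\omega)$}\label{sec-integral}

\subsection{Monotonicity and concentration}
Fix a time interval and fewer than $n$ consecutive paths of the bridge. Given everything else, these paths are Brownian bridges on the line conditioned not to meet each other or their two neighbors. We call the neighbors the floor and the ceiling.

\begin{lem}\label{lem-basic}
\begin{enumerate}
\item[(a)] The bridge in $\cA_n$ is stochastically increasing in its endpoints. Nonintersecting bridges on the line are stochastically increasing in their endpoints, floor and ceiling.
\item[(b)] The function $k_t(a,b)$ is log-concave in $b$, and $\partial_{a_j}\partial_{b_i}\log k_t(a,b)\ge0$.
\item[(c)] For all endpoints, $\E\sup_t\|x(t)-m(t)\|\le C\sqrt{T\log n/n}$.
\item[(d)] For a watermelon of $k$ paths and duration $\tau$, the expected largest distance of a path from the chord is at most $C\sqrt{k\tau/n}$.
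\end{enumerate}
\end{lem}

\begin{proof}
First impose the constraints at finitely many times only. The weight is then a Gaussian density, log-concave and log-supermodular in all positions including the endpoints, times the indicator of a convex set that is closed under coordinatewise maxima and minima. Part (a) follows from Holley's inequality \cite{KR}; see also \cite{CH}. Part (b) holds because log-concavity \cite{Prekopa} and log-supermodularity \cite{KR} pass to marginals.

Harg\'e's inequality \cite{Harge} states that if $\xi$ is Gaussian and $x$ has a log-concave density with respect to the law of $\xi$, then $\E F(x-\E x)\le\E F(\xi-\E\xi)$ for convex $F$. This reduces (c) to independent bridges. All these statements persist as the mesh of times tends to zero.

Finally, a watermelon is the eigenvalue process of a $k\times k$ Hermitian Brownian bridge \cite{Dyson}, so (d) follows from Doob's inequality and the standard bound on the norm of a GUE matrix.
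\end{proof}

\begin{lem}\label{lem-equi}
If $|a_i-2\pi i/n|\le K$ and $|b_i-2\pi i/n|\le K$ for all $i$, then $|m_i(t)-2\pi i/n|\le K$ and $|m_i(t)-m_i(t')|\le C|t-t'|^{1/3}$, with $C$ depending only on $K$ and $T$.
\end{lem}

\begin{proof}
If $a_i=b_i=2\pi i/n\pm K$ for all $i$, the mean curves are constant by symmetry. Lemma \ref{lem-basic}(a) then gives the first bound.

Next fix $i$ and a time interval of length $\tau$. At both ends of the interval, raise $x_{i-n+1},\dots,x_{i-1}$ to the position of $x_i$. This produces a watermelon of $n$ paths around the chord of $x_i$, conditioned to stay in $\cA_n$. For $\tau$ below an absolute constant, that condition has probability at least $1/2$ by Lemma \ref{lem-basic}(d). So $m_i$ exceeds its chord by at most $C\sqrt\tau$. The same bound holds from below. If the interval contains $t$ and $t'$, we get $|m_i(t)-m_i(t')|\le C\sqrt\tau+2K|t-t'|/\tau$. Take $\tau=|t-t'|^{2/3}$.
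\end{proof}

\subsection{Terminal momenta}
Let $\Delta(y):=\prod_{1\le i<j\le n}2\sin\frac{y_j-y_i}2$, and note that $\Delta(\sigma y)=\Delta(y)$. For fixed $t$ and $a$ define
\[
f(y):=\frac1{n^2}\log\frac{k_t(a,y)}{\Delta(y)},\qquad V_i:=-\frac1n\partial_{y_i}\log k_t(a,y),
\]
\begin{equation}\label{PV}
P_i=P_i(t;a,y):=-n\,\partial_{y_i}f=V_i+\frac1{2n}\sum_{j\ne i}\cot\frac{y_i-y_j}2 .
\end{equation}
We extend $P_i$ to $i\in\Z$ with period $n$.

\begin{lem}\label{lem-P}
\begin{enumerate}
\item[(a)] $P_i$ is nonincreasing in $a$, and adding $c$ to all $a_j$ subtracts $c/t$ from $P_i$. Also $\frac1n\sum_{i=1}^nP_i=(\bar y-\bar a)/t$.
\item[(b)] The function $f$ extends smoothly to $\R^n$, and $f(y)+\sum_{i=1}^ny_i^2/(2nt)$ is convex.
\item[(c)] For $y\in\cA_n$, the sequence $Q_i:=y_i/t-P_i$ is nondecreasing in $i\in\Z$. For all $y\in\R^n$ we have $|P_i-(\bar y-\bar a)/t|\le2\pi/t$.
\end{enumerate}
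\end{lem}

\begin{proof}
Part (a) follows from Lemma \ref{lem-basic}(b) and the fact that $\bar x(t)$ is a free Brownian motion, independent of the killing.

For (b), consider the universal cover $\R\times SU(n)$ of $U(n)$ with the metric given by $\operatorname{Tr}H^2$. Its conjugacy classes are parametrized by the closure of $\cA_n$, and its Laplacian acts on class functions as $\Delta^{-1}(\sum_i\partial_i^2+\text{const})\Delta$. Hence, up to a factor independent of $y$, the ratio $k_t(a,y)/\Delta(y)$ equals $u(t,\exp(i\operatorname{diag}y))$. Here $u>0$ solves $\partial_tu=\frac1{2n}\nabla^2u$ and starts from the invariant measure on the class of $a$. This extends $f$ to a function on $\R^n$ that is invariant under permutations and under translations by $2\pi(e_i-e_j)$.

Hamilton's theorem \cite{Hamilton} states that, on a compact manifold with nonnegative sectional curvature and parallel Ricci tensor, positive solutions of $\partial_tu=\nabla^2u$ satisfy $\operatorname{Hess}\log u\ge-1/(2t)$. Our $u$ is the product of a Gaussian on $\R$ and a solution on $SU(n)$, so $\operatorname{Hess}\log u\ge-n/t$. Lines in $\R^n$ map to geodesics of the same speed, which proves (b).

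The convex function in (b) is symmetric and has gradient $Q/n$. Therefore $Q_1\le\dots\le Q_n$ on $\cA_n$. The same argument for $(\sigma a,\sigma y)$ gives $Q_n\le Q_{n+1}=Q_1+2\pi/t$. Thus $|P_i-P_j|\le2\pi/t$, and the bound in (c) follows from (a). It extends to $\R^n$ by the invariance of $f$.
\end{proof}

Now put
\[
M(t;a,b):=\frac1{2\pi n}\log\frac{k_t(a,b)}{k_t(a,\sigma b)},\qquad\text{so that}\qquad\mu_n(\omega)=M(T;a,\sigma^\omega b)=M(T;\sigma^{-\omega}a,b).
\]

\begin{prop}\label{prop-circ}
With $b^\theta:=(1-\theta)b+\theta\sigma b$,
\begin{equation}\label{circ}
2\pi M(t;a,b)=\int_0^1\sum_{i=1}^n(b_{i+1}-b_i)\,P_i(t;a,b^\theta)\,d\theta .
\end{equation}
The function $M$ is nonincreasing in $a$ and nondecreasing in $b$, and it satisfies $M(t;a+c,b+c')=M(t;a,b)+(c'-c)/t$. In particular,
\begin{equation}\label{lip}
|M(t;a,b)-M(t;a',b')|\le(\|a-a'\|+\|b-b'\|)/t ,
\end{equation}
the sequence $\mu_n(\omega)$ is nondecreasing in $\omega$, and $\mu_n(\omega+n)=\mu_n(\omega)+2\pi/T$.
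\end{prop}

\begin{proof}
Since $\Delta(\sigma b)=\Delta(b)$, we have $2\pi M=n(f(b)-f(\sigma b))$, which is \eqref{circ}. The dependence on $a$ follows from Lemma \ref{lem-P}(a). The symmetry of $k_t$ gives $M(t;a,b)=-M(t;b,\sigma^{-1}a)$, and hence the dependence on $b$.
\end{proof}

\section{The limit shape}\label{sec-shape}

Call a profile \emph{regular} if it is smooth with positive derivative. For regular endpoints the limit shape will solve
\begin{equation}\label{pde}
X_{tt}+\pi^2X_s^{-4}X_{ss}=0 .
\end{equation}

\begin{lem}\label{lem-classical}
For regular $A$ and $B$ there is a family of regular profiles $X(t,\cdot)$, smooth on $[0,T]\times\R$, that solves \eqref{pde} with $X(0,\cdot)=A$ and $X(T,\cdot)=B$.
\end{lem}

\begin{proof}
Suppose $A'$ and $B'$ take values in $[p_0,p_1]\subset(0,\infty)$. Choose a smooth function $L$ that equals $\pi^2/(6p^2)$ on this interval and has $L''$ bounded between positive constants on $\R$. Minimize $\iint(X_t^2/2+L(X_s))$ over functions with $X-2\pi s$ periodic and the given boundary values. The minimizer solves $X_{tt}+L''(X_s)X_{ss}=0$.

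Its difference quotients in $s$ solve uniformly elliptic equations in divergence form with smooth boundary values. So $X_s$ is H\"older continuous up to the boundary and takes values in $[p_0,p_1]$, by the De Giorgi--Nash estimate and the maximum principle \cite[Chapter 8]{GT}. Schauder estimates then give smoothness.
\end{proof}

Our test functions are the shapes of watermelons. Let $q:(0,1)\to(-2,2)$ be the quantile function of the semicircle law, and set
\begin{equation}\label{melon}
Y(t,s):=c_0+c_1t+R(t)\,q\Big(\frac{s-s_1}{\mathfrak m}\Big),\qquad R(t)^2:=\mathfrak m\,\frac{(t-t_1)(t_2-t)}{t_2-t_1}.
\end{equation}
Take a watermelon $y$ of $\lfloor\mathfrak mn\rfloor$ paths on $[t_1,t_2]$ with chord $c_0+c_1t$, indexed from $\lfloor ns_1\rfloor+1$. By Wigner's theorem, $y_i(t)-Y(t,i/n)\to0$ in probability, uniformly on compact subsets of $(t_1,t_2)\times(s_1,s_1+\mathfrak m)$. Since $R''=-\mathfrak m^2/(4R^3)$ and $q''=q\,q'^4/(4\pi^2)$, the function $Y$ solves \eqref{pde}.

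\begin{lem}\label{lem-jet}
At a given point $(t_0,s_0)$, the values of $Y$, $Y_t$, $Y_s>0$, $Y_{ts}$ and $Y_{ss}$ can be prescribed arbitrarily.
\end{lem}

\begin{proof}
Write $p$ for the desired value of $Y_s$, and fix $h>2|Y_{ts}|/p$. Choose $t_1<t_0<t_2$ so that the numbers $(t_0-t_1)^{-1}$ and $(t_2-t_0)^{-1}$ have sum $h$ and difference $2Y_{ts}/p$. Then $R'/R=Y_{ts}/p$ and $R^2=\mathfrak m/h$ at $t_0$.

The function $qq'=2\pi q/\sqrt{4-q^2}$ takes all real values, so there is $\xi$ with $q(\xi)q'(\xi)=4\pi^2Y_{ss}/(hp^3)$. Taking $\mathfrak m=q'(\xi)^2/(hp^2)$ and $s_1=s_0-\mathfrak m\xi$ gives the desired $Y_s$ and $Y_{ss}$. Finally adjust $c_0$ and $c_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-shape} (Limit shape)]
Replacing $b$ by $\sigma^{\omega_n}b$, we may consider the bridge from $a$ to $b$. By Lemma \ref{lem-equi}, every subsequence has a further subsequence along which $m_{\lfloor ns\rfloor}$ converges uniformly for all rational $s$. Let $X(t,s\pm)$ be the one-sided limits in $s$ of the resulting functions. They are equicontinuous in $t$, and $X(t,s+)$ is upper semicontinuous in $(t,s)$. By Lemma \ref{lem-basic}(c), the conclusion of the theorem holds along this subsequence. It remains to prove that $X$ is determined by $A$ and $B$.

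Suppose first that $A$ and $B$ are regular, and let $X^*$ be the solution in Lemma \ref{lem-classical}. Assume that $X(t,s+)>X^*(t,s)$ somewhere, and put $\varphi:=X^*+\ep t(T-t)$. For small $\ep>0$, the function $X(t,s+)-\varphi$ attains a positive maximum $\kappa$ at a point $(t_0,s_0)$ with $0<t_0<T$.

The left side of \eqref{pde} equals $-2\ep$ for $\varphi$. By Lemma \ref{lem-jet}, choose $Y$ such that at $(t_0,s_0)$ the values of $Y,Y_t,Y_s,Y_{ts}$ agree with those for $\varphi+\kappa$, while $Y_{ss}=\varphi_{ss}+\ep\varphi_s^4/\pi^2$. Equation \eqref{pde} then gives $Y_{tt}=\varphi_{tt}+\ep$ at that point. So $Y-\varphi$ has a strict local minimum there. On the boundary of a small square centered at $(t_0,s_0)$ we therefore have
\[
Y\ge\varphi+\kappa+3\eta\ge X(t,s+)+3\eta\qquad\text{for some }\eta>0.
\]
Take the watermelon $y$ independent of $x$. With probability tending to one, $x_i\le y_i-\eta$ on the four sides of the square, that is, for the initial points, the final points, the floor and the ceiling. Resample both ensembles inside the square using the coupling of Lemma \ref{lem-basic}(a). The same inequality then holds inside. Hence $X(t_0,s_0+)\le Y(t_0,s_0)-\eta$, which contradicts the choice of $Y$. The bound $X(t,s-)\ge X^*$ is proved in the same way.

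For general $A$, mollify to obtain a regular profile $A_\ep$ with $A(s-\ep)-\ep\le A_\ep(s)\le A(s+\ep)+\ep$. For large $n$ and all $i$, \eqref{assume} gives
\begin{equation}\label{sandwich}
A_\ep(i/n-2\ep)-2\ep\le a_i\le A_\ep(i/n+2\ep)+2\ep .
\end{equation}
Define $B_\ep$ likewise, and let $X_\ep$ be the solution for $(A_\ep,B_\ep)$. By Lemma \ref{lem-basic}(a) and the regular case, every subsequential limit lies between $X_\ep(t,s-2\ep)-2\ep$ and $X_\ep(t,s+2\ep)+2\ep$. Letting $\ep\to0$ shows that any two such limits have the same one-sided values.
\end{proof}

\section{The winding number as a function of the drift}\label{sec-lln}

For a solution $X$ as in Lemma \ref{lem-classical}, define the density $\rho$ and the velocity $u$ by $\rho(t,X)=1/X_s$ and $u(t,X)=X_t$. Then \eqref{pde} becomes
\begin{equation}\label{euler}
\rho_t+(\rho u)_x=0,\qquad u_t=\tfrac12(\pi^2\rho^2-u^2)_x .
\end{equation}
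Hence the \emph{circulation}
\[
\Gamma(A,B):=\frac1{2\pi}\int_0^{2\pi}u\,dx=\frac1{2\pi}\int_0^1X_tX_s\,ds
\]
does not depend on $t$.

\begin{prop}\label{prop-regular}
If $A$ and $B$ are regular, then $M_n:=M(T;a,b)\to\Gamma(A,B)$.
\end{prop}

\begin{proof}
All estimates below are uniform for $t$ in a compact subset of $(0,T)$. Let $y_i:=X(t,i/n)$. Let $x$ be the bridge from $a$ to $b$, and $x'$ the bridge from $\sigma^{-1}a$ to $b$. By \S\ref{sec-shape} and Lemma \ref{lem-basic}(c), both $\E\|x(t)-y\|$ and $\E\|x'(t)-y\|$ tend to zero. The Markov property gives
\[
e^{-2\pi nM_n}=\E\,e^{-2\pi nM(t;a,x(t))},\qquad e^{2\pi nM_n}=\E\,e^{2\pi nM(t;a,x'(t))}.
\]
By Jensen's inequality, $\E M(t;a,x'(t))\le M_n\le\E M(t;a,x(t))$. So \eqref{lip} yields $M(t;a,y)=M_n+o(1)$.

Fix a small $\delta>0$ and let $j=\lfloor\delta n\rfloor$. Telescoping and using \eqref{lip} again,
\[
f(\sigma^{\pm j}y)-f(y)=\mp2\pi\delta M_n+\mathcal O(\delta^2)+o(1).
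\]
Put $G:=1/\rho$ and $g_i:=G(t,x_i(t))$. Then $\|\sigma^{\pm j}y-(x(t)\pm\delta g)\|=\mathcal O(\delta^2)+o(1)$ in probability. By Lemma \ref{lem-P}(c), $f$ is Lipschitz for $\|\cdot\|$ on bounded sets, uniformly in $n$. Therefore
\[
f(x(t)\pm\delta g)-f(x(t))=\mp2\pi\delta M_n+\mathcal O(\delta^2)+o(1).
\]
By Lemma \ref{lem-P}(b), the left side is at least $\mp\frac\delta n\sum_ig_iP_i-C\delta^2$, where $P_i=P_i(t;a,x(t))$. Using both signs and letting $\delta\to0$, we find
\begin{equation}\label{gP}
\frac1n\sum_{i=1}^ng_iP_i-2\pi M_n\to0
\end{equation}
in probability. By Lemma \ref{lem-P}(c), the convergence also holds in $L^1$.

In \eqref{gP} we may replace $P_i$ by $V_i$. Indeed, by \eqref{PV} the difference is bounded and converges to
\[
\frac14\iint\big(G(t,x)-G(t,x')\big)\cot\frac{x-x'}2\,\rho(t,x)\rho(t,x')\,dx\,dx'.
\]
This vanishes, because $G\rho=1$ and the conjugate function of $\rho$ has mean zero.

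Choose a smooth $H(t,x)$ with $H_x=G$. The density of $x(t)$ is proportional to $k_t(a,\cdot)k_{T-t}(\cdot,b)$, and both factors vanish on $\partial\cA_n$. Integration by parts gives
\[
\frac{d}{dt}\,\E\sum_{i=1}^nH(t,x_i)=\E\sum_{i=1}^n\Big(H_t(t,x_i)+g_iV_i-\frac1{2n}G_x(t,x_i)\Big).
\]
Divide by $n$, integrate over $[T/3,2T/3]$, and compare with
\[
\frac d{dt}\int_0^1H(t,X)\,ds=\int_0^1H_t(t,X)\,ds+\int_0^1X_sX_t\,ds .
\]
Together with \eqref{gP}, this shows that $M_n\to\Gamma(A,B)$.
\end{proof}

\begin{prop}\label{prop-strict}
Let $A,B$ be regular, let $0<\delta\le1$, and suppose $|A(0)|,|B(0)|\le K$. Then
\[
\Gamma(A,B(\cdot+\delta))-\Gamma(A,B)\ge c\,\delta^5,
\]
where $c>0$ depends only on $K$ and $T$.
\end{prop}

\begin{proof}
Let $X_1$ and $X_2$ be the solutions ending at $B$ and $B(\cdot+\delta)$, with circulations $\Gamma_1$ and $\Gamma_2$. Let $D(t,\cdot):=X_1(t,\cdot)^{-1}-X_2(t,\cdot)^{-1}$. Then $D$ is periodic, equals $0$ at time $0$ and $\delta$ at time $T$, and satisfies $D_x=\rho_1-\rho_2$ and $D_t=\rho_2u_2-\rho_1u_1$. Differentiating $\int(u_1-u_2)D\,dx$ in time and using \eqref{euler} gives
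\[
2\pi\delta(\Gamma_2-\Gamma_1)=\mathcal Q:=\int_0^T\!\!\int_0^{2\pi}\frac{\rho_1+\rho_2}2\Big((u_1-u_2)^2+\pi^2(\rho_1-\rho_2)^2\Big)dx\,dt .
\]

We need an interior energy bound. For $X=X_1$ or $X_2$, the maximum principle gives $|X-2\pi s|\le C$. Let $\chi(t)$ be a cutoff that vanishes at $0$ and $T$ and equals $1$ on $[T/3,2T/3]$. Testing \eqref{pde} against $\chi^2(X-2\pi s)$ gives
\[
\iint\Big(\chi^2X_t^2+2\chi\chi'X_t(X-2\pi s)+\frac{\pi^2}3\chi^2\,\frac{2\pi-X_s}{X_s^3}\Big)ds\,dt=0 .
\]
The last term is bounded below. Hence $\int_{T/3}^{2T/3}\int\rho_ju_j^2\,dx\,dt\le C$ for $j=1,2$.

By \eqref{pde}, $\int_0^1X_t\,ds$ is constant in time. So $\int(\rho_2u_2-\rho_1u_1)\,dx=2\pi\delta/T$ for every $t$. On the other hand,
\[
|\rho_2u_2-\rho_1u_1|\le\min(\rho_1,\rho_2)\,|u_1-u_2|+|\rho_1-\rho_2|^{1/2}\big(\rho_1^{1/2}|u_1|+\rho_2^{1/2}|u_2|\big).
\]
Integrate over $T/3\le t\le2T/3$ and use $\iint|\rho_1-\rho_2|^3\le\mathcal Q$. H\"older's inequality gives $\delta\le C(\mathcal Q^{1/2}+\mathcal Q^{1/6})$. Thus $\mathcal Q\ge c\delta^6$.
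\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-lln} (Winding per particle)]
Let $\Gamma_\ep(\alpha):=\Gamma(A_\ep,B_\ep(\cdot+\alpha))$, with $A_\ep,B_\ep$ as in \eqref{sandwich}. If $\omega_n/n\to\alpha$, Propositions \ref{prop-circ} and \ref{prop-regular} give
\[
\Gamma_\ep(\alpha-5\ep)-\frac{5\ep}T\le\liminf_{n\to\infty}\mu_n(\omega_n)\le\limsup_{n\to\infty}\mu_n(\omega_n)\le\Gamma_\ep(\alpha+5\ep)+\frac{5\ep}T .
\]
In particular $\limsup_{\ep\to0}\Gamma_\ep(\beta)\le\liminf_{\ep\to0}\Gamma_\ep(\beta')$ whenever $\beta<\beta'$. So $\Gamma_\ep$ converges to a nondecreasing function $\Gamma_0$ at the continuity points of the latter, and
\begin{equation}\label{mulimit}
\Gamma_0(\alpha-)\le\liminf_{n\to\infty}\mu_n(\omega_n)\le\limsup_{n\to\infty}\mu_n(\omega_n)\le\Gamma_0(\alpha+).
\end{equation}
The function $\Gamma_0$ depends only on $A,B,T$, and it increases by $2\pi/T$ over each unit interval. It is strictly increasing by Proposition \ref{prop-strict}. Its generalized inverse $w$ is therefore continuous, and $\mu^\pm(\alpha)=\Gamma_0(\alpha\pm)$.

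Given $\mu$ and $\ep$, \eqref{mulimit} and monotonicity give $\eta>0$ such that $\mu_n(\omega)\ge\mu+\eta$ for all $\omega\ge(w(\mu)+\ep/2)n$ and all large $n$. From there on, by \eqref{law}, the probabilities decrease by a factor $e^{-2\pi n\eta}$ at each step. The lower tail is treated in the same way. This proves the stated bound, and it also shows that $\E\cW_n/n\to w(\mu)$. The last assertion follows from $\frac d{d\mu}\E\cW_n=2\pi n\operatorname{Var}(\cW_n)$.
\end{proof}

\section{Analysis on a plateau}\label{sec-plateau}

Replacing $b$ by $\sigma^{\lfloor\alpha n\rfloor}b$, we assume in this section that $\alpha=0$, and we write $X=X^0$.

\subsection{Taut strings}
Fix a label $s$, and put $\ell(t):=X(t,s-)$ and $r(t):=X(t,s+)$. Call a continuous function $\gamma$ with $\ell\le\gamma\le r$ \emph{taut} if it is concave on every interval where $\gamma<r$ and convex on every interval where $\gamma>\ell$. The next lemma applies to the bridge between any endpoints that satisfy \eqref{assume}.

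\begin{lem}\label{lem-taut}
If $i_n/n\to s$, every subsequential uniform limit $\gamma$ of $m_{i_n}$ is taut. In particular, $\ell$ and $r$ are taut.
\end{lem}

\begin{proof}
Theorem \ref{thm-shape} gives $\ell\le\gamma\le r$. Suppose $\gamma(t_0)<r(t_0)$. Choose $\eta>0$ and an interval $J$ around $t_0$ with $\sup_J\gamma+3\eta<\inf_Jr$, and let $[t_1,t_2]\subset J$. Fix a small $\ep>0$ and put $k=\lfloor\ep n\rfloor$. With probability tending to one, $x_{i_n+k}>\sup_J\gamma+2\eta$ on $J$.

Resample $x_{i_n},\dots,x_{i_n+k-1}$ on $[t_1,t_2]$. Lower all their endpoints to those of $x_{i_n}$, remove the floor, and lower the ceiling to the constant $\sup_J\gamma+2\eta$. What results is a watermelon conditioned to stay below that constant. By Lemma \ref{lem-basic}(d), it stays within $\ep^{1/4}$ of its chord with probability at least $1-C\ep^{1/4}$.

Since $x_{i_n}\to\gamma$ in probability, Lemma \ref{lem-basic}(a) shows that $\gamma$ is at most $\ep^{1/4}$ below its chord on $[t_1,t_2]$. As $\ep$ is arbitrary, $\gamma$ is concave on $J$. Convexity is proved in the same way. Finally, $\ell$ and $r$ are themselves such limits, obtained by letting $i_n/n$ approach $s$ slowly from below or from above.
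\end{proof}

If $s$ is a channel, it follows that $\ell$ is concave and $r$ is convex. Since $\ell<r$ on $[0,T]$, some line lies strictly between them, and so do all nearby lines. Hence $\area\Lambda_s>0$. Note also that $\area\Lambda_s\le(r(0)-\ell(0))(r(T)-\ell(T))/T$, so these areas are summable over $s\in[0,1)$.

A taut curve from $z$ to a point $y\in(\ell(T),r(T))$ is affine near time $T$. We denote its final slope by $v(z,y)$.

\begin{lem}\label{lem-strings}
\begin{enumerate}
\item[(a)] If $\gamma$ and $\gamma'$ are taut, then $(\gamma-\gamma')_+$ is convex. Hence a taut curve is determined by its endpoints and increases with them.
\item[(b)] Let $\gamma_-$ and $\gamma_+$ be taut curves from $\ell(0)$ and $r(0)$ to $y\in(\ell(T),r(T))$. Let $S(y)$ be the interval of slopes of the lines through $(T,y)$ that lie strictly between $\ell$ and $r$ on $[0,T]$. Then $v(\ell(0),y)-v(r(0),y)=|S(y)|$.
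\end{enumerate}
\end{lem}

\begin{proof}
Where $\gamma>\gamma'$ we have $\gamma>\ell$ and $\gamma'<r$, so $\gamma-\gamma'$ is convex there. This proves (a).

Let $v_\pm$ be the final slopes of $\gamma_\pm$. By (a), $\gamma_-\le\gamma_+$, so $v_+\le v_-$. A line between $\ell$ and $r$ is taut, so (a) also gives $S(y)\subset[v_+,v_-]$.

Conversely, suppose $v_+<v_-$. The convex function $\gamma_+-\gamma_-$ vanishes at $T$ with negative slope, so it is positive on $[0,T)$. Thus $\gamma_-<r$ and $\gamma_+>\ell$ everywhere, which makes $\gamma_-$ concave and $\gamma_+$ convex. Comparing each with its final tangent gives
\[
\ell(t)\le y-(T-t)v_-,\qquad r(t)\ge y-(T-t)v_+ .
\]
Therefore $(v_+,v_-)\subset S(y)$.
\end{proof}

By Fubini's theorem,
\begin{equation}\label{fubini}
\int_{\ell(T)}^{r(T)}|S(y)|\,dy=\area\Lambda_s .
\end{equation}

\begin{lem}\label{lem-velocity}
Let $a',b'$ satisfy \eqref{assume}, and let $i=i_n$ with $i/n\to s$. Suppose that $a'_i\to z$, that $b'_i\to y\in(\ell(T),r(T))$, and that $b'_{i-1}\to\ell(T)$ and $b'_{i+1}\to r(T)$. Then $V_i(T;a',b')\to v(z,y)$.
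\end{lem}

\begin{proof}
By Lemmas \ref{lem-equi}, \ref{lem-taut} and \ref{lem-strings}(a), $m_i$ converges uniformly to the taut curve from $z$ to $y$. Write $v=v(z,y)$. Choose $\tau,\eta>0$ such that on $[T-\tau,T]$ this curve is affine and, for large $n$, at distance at least $3\eta$ from $m_{i\pm1}$. This is possible by Lemma \ref{lem-equi}.

Fix $|h|<\eta$, and add $h(t-T+\tau)_+/\tau$ to the path $x_i$. With probability tending to one, the paths still do not meet and $x_i(T)-x_i(T-\tau)=\tau v+o(1)$. The Cameron--Martin formula, applied on this event, gives
\[
\frac1n\log\frac{k_T(a',b'+he_i)}{k_T(a',b')}\ge-hv-\frac{h^2}{2\tau}-o(1).
\]
By log-concavity the left side is at most $-hV_i$. Use both signs of $h$ and let $h\to0$.
\end{proof}

\subsection{Increments of $\mu_n$}

\begin{prop}\label{prop-incr}
Suppose there are no outliers. If $\omega\le\omega'$ are sequences of integers that are $o(n)$, then
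\[
2\pi\big(\mu_n(\omega')-\mu_n(\omega)\big)=\sum_{s:\ \omega<\kappa_n(s)\le\omega'}\area\Lambda_s+o(1),
\]
where $s$ runs over the channels in $[0,1)$.
\end{prop}

\begin{proof}
Put $d_i:=b_{i+1}-b_i$. Let $P_i,Q_i$ refer to the endpoints $(\sigma^{-\omega}a,b^\theta)$, and let $P'_i,Q'_i$ refer to $(\sigma^{-\omega'}a,b^\theta)$. Both pairs satisfy \eqref{assume}. By \eqref{circ},
\begin{equation}\label{incr}
2\pi\big(\mu_n(\omega')-\mu_n(\omega)\big)=\int_0^1\sum_{i\bmod n}d_iD_i\,d\theta,\qquad D_i:=P_i'-P_i=Q_i-Q_i' .
\end{equation}
By Lemma \ref{lem-P}, we have $0\le D_i\le C$ and $\sum_{i\bmod n}D_i=2\pi(\omega'-\omega)/T=o(n)$.

Fix $\eta>0$. Let $F$ be the finite set of labels in $[0,1)$ at which $B$ jumps by more than $\eta$, and let $F_n:=\{i_n^B(s):s\in F\}$, regarded modulo $n$. Since there are no outliers, $d_i\to B(s+)-B(s-)$ for $i=i_n^B(s)$.

\emph{Indices outside $F_n$.} Let $k=\lfloor\ep n\rfloor$. The sequences $Q$ and $Q'$ are nondecreasing, so for $1\le j\le k$,
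\[
Q_i\le Q_{i+j}=Q'_{i+j}+D_{i+j}\le Q'_{i+k}+D_{i+j}.
\]
Averaging over $j$ gives $D_i\le Q'_{i+k}-Q'_i+o(1)$, uniformly in $i$ and $\theta$. Now $Q'$ increases by $2\pi/T$ over a period. Exchanging the order of summation,
\[
\sum_{i\notin F_n}d_iD_i\le\frac{2\pi}T\,\max_j\sum_{\substack{j-k<i\le j\\ i\notin F_n}}d_i+o(1).
\]
The measures $\sum_{i\notin F_n}d_i\delta_{i/n}$ converge to $dB$ with its atoms in $F$ removed. Letting $n\to\infty$ and then $\ep\to0$, we see that these indices contribute at most $2\pi\eta/T+o(1)$ to \eqref{incr}.

\emph{Indices in $F_n$.} Let $i=i_n^B(s)$ with $s\in F$, and let $0<\theta<1$. Then $b_i^\theta\to y:=(1-\theta)\ell(T)+\theta r(T)$, while $b^\theta_{i-1}\to\ell(T)$ and $b^\theta_{i+1}\to r(T)$. The cotangent sums in \eqref{PV} cancel, so $D_i=V_i'-V_i$, and Lemma \ref{lem-velocity} applies to both terms.

The two starting points are $a_{i-\omega}$ and $a_{i-\omega'}$. If $A$ is continuous at $s$, they have the same limit, so $D_i\to0$. Otherwise define $\kappa_n(s)=i_n^B(s)-i_n^A(s)$ as for a channel. Since there are no outliers, $a_{i-\omega}$ is within $o(1)$ of $\ell(0)$ when $\omega\ge\kappa_n(s)$, and within $o(1)$ of $r(0)$ when $\omega<\kappa_n(s)$. The same holds for $\omega'$. Arguing along subsequences, Lemma \ref{lem-strings}(b) gives
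\[
D_i=|S(y)|\,\mathbf 1\{\omega<\kappa_n(s)\le\omega'\}+o(1).
\]
By bounded convergence and \eqref{fubini}, this index contributes $\area\Lambda_s$ times the same indicator, up to $o(1)$. The area is zero unless $s$ is a channel.

The areas are summable, so letting $\eta\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm-main} and \ref{thm-lock} (Length of a plateau and exact locking)]
Both sides of \eqref{main} depend only on $A,B,T$. We may therefore take endpoints with no outliers. Let $\omega/n\to0$ from below and $\omega'/n\to0$ from above, both sufficiently slowly. By \eqref{mulimit} and a diagonal argument, $\mu_n(\omega)\to\mu^-(0)$ and $\mu_n(\omega')\to\mu^+(0)$. Each $\kappa_n(s)$ is $o(n)$, so we can also arrange that $\omega<\kappa_n(s)\le\omega'$ eventually, for every channel $s$. Proposition \ref{prop-incr} now gives \eqref{main}. The positivity of $\area\Lambda_s$ was shown after Lemma \ref{lem-taut}.

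For \eqref{lock}, take $\omega$ as above with also $\omega\le\omega_n$, and apply Proposition \ref{prop-incr} with $\omega'=\omega_n$. If $s$ is the only channel, this gives $\mu_n(\kappa_n(s)-1)\to\mu^-(0)$ and $\mu_n(\kappa_n(s))\to\mu^+(0)$. The exponential bound then follows from \eqref{law} and the monotonicity of $\mu_n$.
\end{proof}

\section{Channels and bridges on the line}\label{sec-explicit}

We continue to normalize $\alpha=0$. Let $s_1<\dots<s_p<s_{p+1}=s_1+1$ be labels at which both $A$ and $B$ jump. Put $\ell_j:=X(\cdot,s_j-)$, $r_j:=X(\cdot,s_j+)$ and $i_j:=\lfloor ns_j\rfloor$.

For the block of indices $i_j<i\le i_{j+1}$, take $a_i=A(\xi_i)$ and $b_i=B(\xi_i)$, with the $\xi_i$ equally spaced in the open interval $(s_j,s_{j+1})$. Perturb these points by $o(1)$ to make them distinct. Let $y$ consist of independent ensembles of nonintersecting bridges on the line, one for each of the $p$ blocks, extended by $y_{i+n}=y_i+2\pi$. Set
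\[
\Theta:=\max_{1\le j\le p}\ \sup_t\,\big(y_{i_j}(t)-y_{i_j+1}(t)\big).
\]
The bridge $x$ in $\cA_n$ has the law of $y$ conditioned on $\Theta<0$.

\begin{lem}\label{lem-line}
The labels $s_1,\dots,s_p$ are all channels if and only if $\Prob(\Theta<-\eta)\to1$ for some $\eta>0$. In that case $y_{i_j}\to\ell_j$ and $y_{i_j+1}\to r_j$ uniformly, in probability.
\end{lem}

\begin{proof}
The endpoints of $x_{i_j}$ converge to those of the taut curve $\ell_j$. By Lemmas \ref{lem-taut} and \ref{lem-strings}(a), $x_{i_j}\to\ell_j$, and similarly $x_{i_j+1}\to r_j$. If $\Prob(\Theta<-\eta)\to1$, the conditioning is asymptotically trivial. The $s_j$ are then channels, and the last assertion follows.

Conversely, suppose the $s_j$ are channels, and let $\Phi(\zeta):=\Prob(\Theta<\zeta)$. Then $\Phi(-\eta)/\Phi(0)\to1$ for some $\eta>0$. The law of $y$ is log-concave and $\Theta$ is a convex functional, so $\Phi$ is log-concave \cite{Prekopa}. Hence $\Phi(K)/\Phi(0)\to1$ for every $K>0$. By Lemma \ref{lem-basic}(a) and (d), $\Phi(K)\ge1-C/K$. Therefore $\Phi(0)\to1$, and so $\Phi(-\eta)\to1$.
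\end{proof}

We use the following form of Dyson's theorem \cite{Dyson}. A block of $y$ is the eigenvalue process of a Hermitian Brownian motion started at the diagonal matrix of its initial points and conditioned on its final spectrum. At time $t$ it is therefore the spectrum of
\begin{equation}\label{matrix}
\mathbf H+\sqrt{\tau}\,\mathbf G,\qquad\tau:=t(T-t)/T .
\end{equation}
Here $\mathbf H$ is the linear interpolation between the initial matrix and the (random) final matrix, and $\mathbf G$ is an independent GUE matrix with entries of variance $1/n$.

\begin{proof}[Proof of Theorem \ref{thm-disc} (A common starting point)]
If $B$ is continuous at $0$, both sides of \eqref{disc} vanish. Otherwise take $p=1$ and $s_1=0$. Regard $\nu$ as the law of $B(s)$, $0<s<1$, on the line, and let $g(z):=\int d\nu(x)/(z-x)$. By unitary invariance we may take $\mathbf H=(t/T)\operatorname{diag}b$ in \eqref{matrix}.

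The extreme eigenvalues of \eqref{matrix} converge to the edges of the corresponding free convolution with a semicircle law, because the spectrum of $\mathbf H$ has no outliers \cite{Male}. By \cite{Biane}, the upper and lower edges are
\[
\inf_{z>\max\supp\nu}L_z(t)\quad\text{and}\quad\sup_{z<\min\supp\nu}L_z(t),\qquad L_z(t):=\frac tT\,z+(T-t)\,g(z).
\]
The convergence is uniform in $t$, since the matrix bridge is equicontinuous in operator norm with high probability. Let $\ell$ be the upper edge, and let $r$ be the lower edge plus $2\pi$. By Lemma \ref{lem-line}, there is a channel if and only if $\ell<r$ on $[0,T]$, and then these curves are its boundaries.

Let $z\in(\ell(T),r(T))$. The line $L_z$ ends at $z$ and lies above $\ell$. It touches $\ell$ at the time $t\in(0,T)$ that solves $t/T+(T-t)g'(z)=0$, by the convexity of $g$ to the right of the support. Similarly, the line $2\pi+L_{z-2\pi}$ ends at $z$, lies below $r$, and touches it. So a line ending at $z$ lies strictly between $\ell$ and $r$ exactly when its slope is less than that of $L_z$ and greater than that of $L_{z-2\pi}$. The difference of these two slopes is
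\[
\frac{2\pi}T-g(z)+g(z-2\pi)=2\pi\Big(\frac1T-U(z)\Big).
\]
If this is positive for some $z$, then $\ell<r$, so there is a channel, and \eqref{disc} follows from \eqref{main} and \eqref{fubini}. If it is never positive, no line lies strictly between $\ell$ and $r$. Then there is no channel, and both sides of \eqref{disc} are zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-extremal} (The longest plateau)]
Let $s_1,\dots,s_p$ be any finite set of channels in one period. Since $\mathbf G$ and $-\mathbf G$ have the same law, the expected diameter of the spectrum of \eqref{matrix} is
\[
\E\lambda_{\max}(\mathbf H+\sqrt\tau\,\mathbf G)+\E\lambda_{\max}(-\mathbf H+\sqrt\tau\,\mathbf G)\ge2\sqrt\tau\,\E\lambda_{\max}(\mathbf G).
\]
For the $j$th block the right side tends to $4\sqrt{\tau(s_{j+1}-s_j)}$. By Lemma \ref{lem-line} and uniform integrability, the left side tends to $\ell_{j+1}(t)-r_j(t)$. Summing over $j$ and using $\sum_j\sqrt{s_{j+1}-s_j}\ge1$, we obtain
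\begin{equation}\label{width}
\sum_{j=1}^p\big(r_j(t)-\ell_j(t)\big)\le2\pi-4\sqrt{t(T-t)/T}.
\end{equation}
At $t=T/2$ this forces $T<\pi^2$. So there are no channels, and hence no plateaus, when $T\ge\pi^2$.

Now let $T<\pi^2$. Each $\Lambda_{s_j}$ is a convex set of lines. By \eqref{width}, the Minkowski sum $\sum_j\frac12(\Lambda_{s_j}-\Lambda_{s_j})$ is contained in
\[
\Lambda_*:=\Big\{(x,v):\ |x+vt|<\pi-2\sqrt{t(T-t)/T}\ \text{ for all }t\in[0,T]\Big\}.
\]
The Brunn--Minkowski inequality gives
\[
\area\Lambda_*\ge\Big(\sum_{j=1}^p\sqrt{\area\Lambda_{s_j}}\Big)^2\ge\sum_{j=1}^p\area\Lambda_{s_j}.
\]
Up to translation, $\Lambda_*$ is the set $\Lambda(0)$ for paths that start and end at a common point. By \eqref{main} and \eqref{disc}, its area is $4\pi\mu_c(T)$. Exhausting the set of channels and applying \eqref{main} completes the proof.
\end{proof}

\end{document}
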